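\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\str}{\operatorname{str}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Linf}{\mathcal{L}_\infty}
\newcommand{\MOD}{\mathbf{Mod}(\Linf)}
\newcommand{\MODdet}{\mathbf{Mod}_{\Det}(\Linf)}

\title{\textbf{Euler characteristics for spaces of string links\\ by interpolation from configuration spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

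\begin{abstract}
We give a short proof of the formula of Songhafouo Tsopm\'en\'e and Turchin for the Euler characteristics of the Hodge summands in the rational homology of spaces of string links. Their product of gamma functions is the character of a configuration space, with the numbers of cycles of a permutation replaced by signed sums of necklace polynomials. Their formulas for the rational homotopy and for the modular envelope of $\Linf$ follow.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fix integers $m_1,\dots,m_r\geq 1$ and $d\geq 3$. A \textit{string link} is a smooth embedding $\coprod_i\R^{m_i}\hookrightarrow\R^d$ with prescribed affine behavior outside a compact set. Write $\mathcal L$ for the homotopy fiber of the map from the space of string links to the corresponding space of immersions. For $d>2\max_i m_i+1$, Songhafouo Tsopm\'en\'e and Turchin split the rational homology and homotopy of $\mathcal L$ into finite-dimensional summands \cite{ST2} and computed the Euler characteristics of these summands \cite{ST1}. Their main formula, Theorem~\ref{t:H} below, extends those of Turchin \cite{T} and of Arone and Turchin \cite{AT} for links with one component.

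The proof in \cite{ST1} starts from a Koszul resolution made of the Borel--Moore homology of configuration spaces in the $\R^{m_i}$. It takes from \cite{AT} the cycle index sum of this homology, and a second one for configurations in $\R^d$. The two are paired by a differential operator of infinite order, which is then evaluated by a gamma function identity from \cite{T}. The same identity is used by Payne and Willwacher \cite{PW}. For the associated graph complexes there are two later methods. Chan, Faber, Galatius and Payne \cite{CFGP} sum over orbigraphs and obtain a formula of a different shape for even $d$. Borinsky \cite{Bo} evaluates integrals of Getzler--Kapranov type for graphs without hairs.

Of the ingredients just listed, we keep only the character of the configuration spaces of $\R^d$, whose short proof we include. The idea is that the generating function is a Lefschetz number. It is defined for a self-map $f$ of any finite pointed complex, and its coefficients are universal polynomials in the Lefschetz numbers of the iterates of $f$. For string links, $f$ is a map of a wedge of spheres. But the polynomials can be found by letting $f$ be a permutation of a finite set. This amounts to taking links whose components are points, that is, configurations. There the answer is a product of rising factorials, and these interpolate to the required quotients of gamma functions.

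We have not found this reduction in the literature, but the tools are known. The character of configuration spaces is due to Lehrer \cite{L}, and we derive it by the standard plethystic argument (compare \cite{G,AT}). Polynomiality of characters in the numbers of cycles is a theme of Church, Ellenberg and Farb \cite{CEF}. The closest relatives of our Proposition~\ref{p:lef} are Wiltshire-Gordon's resolutions by Schur functors \cite{WG}, the d\'evissage of higher Hochschild homology by Powell and Vespa \cite{PV}, and Crabb's Lefschetz-polynomial functors \cite{Cr}, which build on work of Macdonald and Dold. Detecting the Hodge splitting by self-maps of spheres is classical, see \cite{TW}. Checking an identity between gamma factors at integer arguments is already done in \cite{T,ST1}.

\subsection{Definitions and earlier results}\label{ss:def}

Vector spaces are graded and rational, and homology has rational coefficients. We write $\str$ for the supertrace and put
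\[
\eps=(-1)^{d-1}.
\]
Let $\Omega$ be the category of finite sets and surjections, and $\Gamma$ that of the pointed sets $n_+=\{0,1,\dots,n\}$. A \textit{right module} over either is a contravariant functor to vector spaces. Pirashvili's cross effect \cite{P} attaches to a right $\Gamma$-module $M$ a right $\Omega$-module $\widehat M$, with $\Sigma_n$-equivariant isomorphisms
\begin{equation}\label{e:cross}
M(n_+)\cong\bigoplus_{J\subset\{1,\dots,n\}}\widehat M(J).
\end{equation}
For right $\Omega$-modules $Q$ and $N$, let $\Ext(Q,N)$ be the homology of the derived mapping complex. It consists of the groups $\Ext^q(Q_a,N_b)$ between homogeneous components, placed in degree $b-a-q$.

Let $C(n,\R^d)$ be the space of $n$ distinct labeled points in $\R^d$. By F.~Cohen's theorem \cite{Co}, its cohomology ring is generated by $\binom n2$ classes of degree $d-1$, and its homology is the $n$th component of the Poisson operad with bracket of degree $d-1$. Thus, naturally in $V$,
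\begin{equation}\label{e:cohen}
\bigoplus_{n\geq0}H_*C(n,\R^d)\otimes_{\Sigma_n}V^{\otimes n}\cong
\Sym\bigl(\Sigma^{1-d}\,\mathrm{Lie}(\Sigma^{d-1}V)\bigr),
\end{equation}
where $\Sym$ and $\mathrm{Lie}$ denote the free graded commutative algebra and the free graded Lie algebra. For each $t\geq 0$, called the \textit{complexity}, one has right $\Gamma$-modules
\[
\mathcal H_t(n_+)=H_{t(d-1)}C(n,\R^d),\qquad
\Pi_t(n_+)=\Q\otimes\pi_{t(d-2)+1}C(n,\R^d),
\]
each placed in the indicated degree \cite{ST2}. All we use about their structure maps is that permutations act by relabeling the points.

A pointed space $X$ gives a right $\Omega$-module $\widetilde H_*(X^{\wedge\bullet})=(\widetilde H_*X)^{\otimes\bullet}$, on which surjections act through diagonals. For $X=\bigvee_iS^{m_i}$ it is a direct sum of submodules $Q_{\vec s}$, $\vec s=(s_1,\dots,s_r)$. Here $Q_{\vec s}$ is spanned by the tensors in which the class of the $i$th sphere occurs $s_i$ times. For $d>2\max_im_i+1$, the splittings of \cite[Theorems 0.1 and 0.2]{ST2} are
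\begin{equation}\label{e:split}
H_*\mathcal L\cong\bigoplus_{\vec s,t}\Ext(Q_{\vec s},\widehat{\mathcal H}_t),\qquad
\Q\otimes\pi_*\mathcal L\cong\bigoplus_{\vec s,t}\Ext(Q_{\vec s},\widehat\Pi_t).
\end{equation}
With $\vec x^{\,\vec s}=\prod_ix_i^{s_i}$, the generating functions to be computed are by definition
\[
F^H=\sum_{\vec s,t}\chi\bigl(\Ext(Q_{\vec s},\widehat{\mathcal H}_t)\bigr)\,\vec x^{\,\vec s}u^t,\qquad
F^\pi=\sum_{\vec s,t}\chi\bigl(\Ext(Q_{\vec s},\widehat\Pi_t)\bigr)\,\vec x^{\,\vec s}u^t.
\]
We compute them for all $m_i\geq1$ and $d\geq3$. The bound on the codimension matters only for the interpretation \eqref{e:split}.

\subsection{Statements of the results}

Let $\mu$ be the M\"obius function, and set
\[
E_l(x)=\frac1l\sum_{a|l}\mu(l/a)\,x^a,\qquad z_l=\eps E_l(1/u).
\]
The following three statements are Theorems 0.1--0.3 of \cite{ST1}, in the numbering of the arXiv version.

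\begin{thm}\label{t:H}
Put $Y_l=\sum_{i=1}^r(-1)^{m_i}E_l(x_i)$. Then
\[
F^H=\prod_{l\geq1}(\eps lu^l)^{Y_l}\,\frac{\Gamma(z_l+Y_l)}{\Gamma(z_l)},
\]
where the $l$th factor stands for its asymptotic expansion as $\eps u^l\to+0$ with $x_1,\dots,x_r$ fixed.
\end{thm}

Let $S_j$ be the polynomial with $S_j(n)=1^j+\dots+n^j$, and define
\begin{equation}\label{e:Lambda}
F_l(u)=lu^lE_l(1/u),\qquad
\Lambda_l(y,u)=y\ln F_l(u)+\sum_{j\geq1}\frac{S_j(-y)}{j}\left(\frac{\eps lu^l}{F_l(u)}\right)^j.
\end{equation}
The polynomial $F_l(u)$ is $1+O(u^{l/2})$. Hence $\Lambda_l$ lies in $\Q[y][[u]]$ and has order at least $l/2$ in $u$.

\begin{thm}\label{t:pi}
One has
\[
F^\pi=\sum_{k,l\geq1}\frac{\mu(k)}k\,\Lambda_l\Bigl(\sum_{i=1}^r(-1)^{m_i}E_l(x_i^k),\,u^k\Bigr).
\]
\end{thm}

Write $j_l(\sigma)$ for the number of $l$-cycles of a permutation $\sigma$. The supercharacter of a finite-dimensional graded $\Sigma_n$-module $W$ is recorded by the cycle index sum
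\[
Z_W=\frac1{n!}\sum_{\sigma\in\Sigma_n}\str(\sigma|W)\prod_lp_l^{\,j_l(\sigma)}\in\Q[p_1,p_2,\dots].
\]
Let $\mathbf M^\eps$ be the unital modular envelope $\MOD$ if $\eps=1$, and its twisted version $\MODdet$ if $\eps=-1$. Let $\Phi^\eps(\hbar)$ be the generating function of the Euler characteristics of the complexes of possibly disconnected graphs without hairs. These objects are described in Section~\ref{s:mod}.

\begin{thm}\label{t:mod}
One has
\[
\sum_{g,n\geq0}\hbar^{g-1}Z_{\mathbf M^\eps((g,n))}
=\eps\sum_{k\geq1}\frac{\mu(k)}k\Biggl(\ln\Phi^\eps(\hbar^k)
+\sum_{l\geq1}\Lambda_l\Bigl(-\frac\eps l\sum_{a|l}\mu(l/a)\frac{p_{ak}}{\hbar^{ak}},\,\hbar^k\Bigr)\Biggr).
\]
\end{thm}

The sums converge degree by degree if $\hbar$ has degree $1$ and $p_l$ has degree $l$. As in \cite{ST1}, the arity zero term is left in terms of $\Phi^\eps$, whose graphs were counted in \cite{WZ}.\footnote{The sign $\eps$ in front of this term is not displayed in \cite{ST1}. The grading requires it: the tetrahedron, for instance, has six edges but has degree $-3$ in $\MODdet$.} A closed form for that term is given in \cite{Bo}, and we do not reprove it.

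\subsection{Outline of the paper}

Section~\ref{s:H} contains the whole proof of Theorem~\ref{t:H}. Its inputs are \eqref{e:cross}, Cohen's theorem, the Poincar\'e--Birkhoff--Witt theorem and Stirling's series. In Section~\ref{s:pi} we deduce Theorem~\ref{t:pi} using Koszul duality for configuration spaces. In Section~\ref{s:mod} we deduce Theorem~\ref{t:mod} by comparing orientations of graphs, as is done in \cite{ST1}.

\section{The generating function in homology}\label{s:H}

We first show that $F^H$ is determined by the characters of configuration spaces, and then compute these characters.

\subsection{Lefschetz numbers for $\Omega$-modules}

We need one standard trace computation.

\begin{lem}\label{l:trace}
Let $f$ be a degree zero endomorphism of a finite-dimensional space $V$, and let $W$ be a finite-dimensional $\Sigma_k$-module. Then $f$ acts on both $\hom_{\Sigma_k}(V^{\otimes k},W)$ and $W\otimes_{\Sigma_k}V^{\otimes k}$ with supertrace $Z_W(p_l\leftarrow\str f^l)$.
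\end{lem}

\begin{proof}
By averaging over the group, both supertraces equal $\frac1{k!}\sum_\sigma\str(\sigma|W)\str(\sigma^{-1}f^{\otimes k})$. The last factor is multiplicative over the cycles of $\sigma$. In a homogeneous basis of $V$, an $l$-cycle contributes $\sum\pm f_{a_1a_2}f_{a_2a_3}\cdots f_{a_la_1}$. In a nonzero term all the basis vectors have the same degree $e$. Its sign is the Koszul sign $(-1)^{(l-1)e}$ times the sign $(-1)^{le}$ of the supertrace, that is, $(-1)^e$. So the cycle contributes $\str f^l$.
\end{proof}

Call a right $\Omega$-module $N$ \textit{finite} if $\bigoplus_kN(k)$ is finite-dimensional.

\begin{prop}\label{p:lef}
For each finite right $\Omega$-module $N$ there is a polynomial $P_N\in\Q[p_1,p_2,\dots]$ with the following property. For every pointed self-map $f$ of a finite pointed CW complex $X$, the space $\Ext(\widetilde H_*(X^{\wedge\bullet}),N)$ is finite-dimensional, and $f$ acts on it with supertrace
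\[
P_N\bigl(p_l\leftarrow\str(f^l|\widetilde H_*X)\bigr).
\]
\end{prop}

\begin{proof}
The evaluation $Q\mapsto Q(k)$, from right $\Omega$-modules to $\Sigma_k$-modules, has the right adjoint
\[
W\longmapsto I_W,\qquad I_W(n)=\hom_{\Sigma_k}\bigl(\Q[\Omega(k,n)],W\bigr).
\]
Evaluation is exact and every $\Sigma_k$-module is injective. So $I_W$ is injective, and $\Ext(Q,I_W)=\hom_{\Sigma_k}(Q(k),W)$. By Lemma~\ref{l:trace}, the proposition holds for $I_W$ with the polynomial $Z_W$, whenever $W$ is finite-dimensional.

In general we induct on the largest $n$ with $N(n)\neq0$, starting from the zero module. The units of the adjunctions give a map
\[
N\longrightarrow I=\bigoplus_{k\leq n}I_{N(k)}.
\]
Its $k$th component is an isomorphism in arity $k$, and $I_{N(k)}$ vanishes in arities above $k$. Hence the map is injective, and $I/N$ is a finite module which vanishes in arities $\geq n$. The long exact sequence of $\Ext$ commutes with $f$, so we may take $P_N=\sum_kZ_{N(k)}-P_{I/N}$.
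\end{proof}

By the \textit{value at a permutation} $\sigma$ of a polynomial in the $p_l$ we mean its value at $p_l=\fix(\sigma^l)$, the number of fixed points of $\sigma^l$. Introduce the coordinates
\[
y_l=\frac1l\sum_{a|l}\mu(l/a)\,p_a,\qquad\text{so that}\qquad p_l=\sum_{a|l}a\,y_a .
\]
The value of $y_l$ at $\sigma$ is $j_l(\sigma)$. Every finitely supported sequence of nonnegative integers is the sequence of cycle numbers of some permutation. Therefore \textit{a polynomial is determined by its values at permutations}.

\begin{cor}\label{c:two}
Let $M$ be a right $\Gamma$-module with $\dim M(n_+)$ bounded by a polynomial in $n$. Then $\widehat M$ is finite, and:
\begin{enumerate}
\item[(a)] the value of $P_{\widehat M}$ at $\sigma\in\Sigma_n$ is $\str(\sigma|M(n_+))$;
\item[(b)] $P_{\widehat M}\bigl(p_l\leftarrow\sum_i(-1)^{m_i}x_i^l\bigr)=\sum_{\vec s}\chi\bigl(\Ext(Q_{\vec s},\widehat M)\bigr)\,\vec x^{\,\vec s}$.
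\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{e:cross}, $\dim M(n_+)=\sum_k\binom nk\dim\widehat M(k)$, so $\widehat M$ is finite. We apply Proposition~\ref{p:lef} twice.

(a) Take $X=n_+$ and $f=\sigma$. The maps $\{1,\dots,k\}\to\{1,\dots,n\}$ form a basis of $\widetilde H_*(X^{\wedge k})$. Sorting them by their image $J$ gives $\widetilde H_*(X^{\wedge\bullet})=\bigoplus_J\Q[\Omega(\bullet,J)]$, a sum of representable, hence projective, modules. By Yoneda's lemma the $\Ext$ space is $\bigoplus_J\widehat M(J)\cong M(n_+)$.

(b) Take $X=\bigvee_iS^{m_i}$, and let $f$ be a wedge of maps of degrees $x_i\in\mathbb Z$. Then $f$ multiplies $Q_{\vec s}$ by $\vec x^{\,\vec s}$, and $\str(f^l|\widetilde H_*X)=\sum_i(-1)^{m_i}x_i^l$. So the two sides of (b) are polynomials which agree at all integer points.
\end{proof}

\subsection{Cycle index sum for configuration spaces}

Suppose that a space $A$ has a homogeneous basis whose elements carry \textit{weights}. A weight is a nonconstant monomial in some variables, possibly with a complex coefficient, and we assume that finitely many basis elements have weight of any given degree. Weights multiply in products. Put $\chi_a(A)=\sum\pm w^a$, summed over the basis, where $w$ is the weight and the sign is given by the parity.

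\begin{lem}\label{l:sym}
For every $a\geq1$,
\[
\ln\chi_a(\Sym A)=\sum_{k\geq1}\frac{\chi_{ak}(A)}k,\qquad
\chi_a(A)=\sum_{k\geq1}\frac{\mu(k)}k\ln\chi_{ak}(\Sym A).
\]
\end{lem}

\begin{proof}
A basis element of $A$ contributes to $\chi_a(\Sym A)$ the factor $(1-w^a)^{-1}$ if it is even, and $1-w^a$ if it is odd. Taking logarithms gives the first formula, and M\"obius inversion gives the second.
\end{proof}

For $\sigma\in\Sigma_n$ put $h_\sigma(u)=\sum_tu^t\str(\sigma|\mathcal H_t(n_+))$.

\begin{prop}[Lehrer \cite{L}]\label{p:lehrer}
With $j_l=j_l(\sigma)$, one has
\[
h_\sigma(u)=\prod_{l\geq1}(\eps lu^l)^{j_l}\,z_l(z_l+1)\cdots(z_l+j_l-1).
\]
\end{prop}

\begin{proof}
Let $V$ be concentrated in degree zero, with a basis of weights $w_1,\dots,w_q$, and put $p_l=\sum_iw_i^l$. Give the generators of $L=\mathrm{Lie}(\Sigma^{d-1}V)$ the weights $uw_i$. By the Poincar\'e--Birkhoff--Witt theorem, $\Sym L$ is isomorphic as a weighted space to the tensor algebra on $\Sigma^{d-1}V$. Thus $\chi_l(\Sym L)=(1-\eps u^lp_l)^{-1}$.

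Let $A=\Sigma^{1-d}L$, with all weights divided by $u$. Then $\chi_a(A)=\eps u^{-a}\chi_a(L)$, and the two formulas of Lemma~\ref{l:sym} give
\[
\ln\chi_1(\Sym A)=\sum_{a,k\geq1}\frac{\eps u^{-a}\mu(k)}{ak}\ln\chi_{ak}(\Sym L)
=-\sum_{l\geq1}z_l\ln(1-\eps u^lp_l).
\]
An element of $\Sym A$ has degree $t(d-1)$ exactly when $u$ has exponent $t$ in its weight. So \eqref{e:cohen} and Lemma~\ref{l:trace} turn the last identity into
\[
\sum_{n\geq0}\frac1{n!}\sum_{\sigma\in\Sigma_n}h_\sigma(u)\prod_lp_l^{\,j_l(\sigma)}
=\prod_{l\geq1}(1-\eps u^lp_l)^{-z_l}.
\]
Since $q$ is arbitrary, the $p_l$ may be treated as independent variables. The coefficient of $\prod_lp_l^{j_l}$ on the left is $h_\sigma(u)/\prod_ll^{j_l}j_l!$. By the binomial theorem, the coefficient on the right is $\prod_l(\eps u^l)^{j_l}z_l(z_l+1)\cdots(z_l+j_l-1)/j_l!$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:H}}

Let $G_l(y,u)$ be the asymptotic expansion of $(\eps lu^l)^y\,\Gamma(z_l+y)/\Gamma(z_l)$. For fixed $y$, and $z\to\infty$ in the right half-plane, Stirling's series \cite[\S1.18]{E} reads
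\[
\ln\frac{\Gamma(z+y)}{z^y\,\Gamma(z)}\sim
\sum_{j\geq1}\frac{(-1)^{j+1}\bigl(B_{j+1}(y)-B_{j+1}(0)\bigr)}{j(j+1)z^j}
=\sum_{j\geq1}\frac{S_j(-y)}{jz^j},
\]
where the $B_j(y)$ are the Bernoulli polynomials. Since $\eps lu^lz_l=F_l(u)$, this says that $G_l=\exp\Lambda_l$. In particular, $\prod_lG_l(y_l,u)$ is a power series in $u$ whose coefficients are polynomials in the $y_l$. For an integer $j\geq0$, the equation $\Gamma(z+1)=z\Gamma(z)$ gives
\begin{equation}\label{e:rising}
G_l(j,u)=(\eps lu^l)^j\,z_l(z_l+1)\cdots(z_l+j-1),
\end{equation}
because the right-hand side is a polynomial in $u$ and so is its own expansion.

By Cohen's theorem $\dim\mathcal H_t(n_+)=O(n^{2t})$, so Corollary~\ref{c:two} applies to $\mathcal H_t$. Put $P^H=\sum_tP_{\widehat{\mathcal H}_t}u^t$. By part (a), the value of $P^H$ at a permutation $\sigma$ is $h_\sigma(u)$. By \eqref{e:rising} and Proposition~\ref{p:lehrer}, this is also the value of $\prod_lG_l(y_l,u)$. Polynomials are determined by their values at permutations, hence
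\begin{equation}\label{e:PH}
P^H=\prod_{l\geq1}G_l(y_l,u).
\end{equation}
The substitution $p_l\leftarrow\sum_i(-1)^{m_i}x_i^l$ sends $y_l$ to $Y_l$, and by part (b) it sends $P^H$ to $F^H$. This proves Theorem~\ref{t:H}.\qed

\section{The generating function in homotopy}\label{s:pi}

The passage from homology to homotopy can also be made on configuration spaces. We use the known fact that $C(n,\R^d)$ is formal and coformal, so that its cohomology ring and its homotopy Lie algebra are Koszul dual \cite[Theorems 2 and 3, and the examples in the last section]{Be}. Explicitly, let $A=\Q\otimes\pi_*C(n,\R^d)=\bigoplus_{t\geq1}\Pi_t(n_+)$. Then:
\begin{itemize}
\item $A$ is generated under the Whitehead product by $\Pi_1(n_+)$, which has dimension $\binom n2$;
\item the complexity $t$ part of the Chevalley--Eilenberg complex $\Sym A$ has homology $\mathcal H_t(n_+)$.
\end{itemize}
The second identification is $\Sigma_n$-equivariant. Indeed, its dual is an isomorphism of algebras generated in degree $d-1$, and in that degree it is dual to the Hurewicz map.

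\begin{proof}[Proof of Theorem~\ref{t:pi}]
By the first fact, $\dim\Pi_t(n_+)=O(n^{2t})$, so $P^\pi=\sum_tP_{\widehat\Pi_t}u^t$ is defined. Let $\psi_k$ be the substitution $u\leftarrow u^k$, $p_l\leftarrow p_{kl}$. The value of $\psi_kP^H$ at $\sigma\in\Sigma_n$ is $h_{\sigma^k}(u^k)$.

Extend scalars to $\mathbb C$ and choose a homogeneous basis of $A$ made of eigenvectors of $\sigma$. Give an eigenvector of complexity $t$ and eigenvalue $\lambda$ the weight $\lambda u^t$. By Corollary~\ref{c:two}(a), $\chi_1(A)$ is the value of $P^\pi$ at $\sigma$. Supertraces are unchanged on passing to homology, so the second fact gives $\chi_k(\Sym A)=h_{\sigma^k}(u^k)$. Lemma~\ref{l:sym} now shows that the first equality in
\begin{equation}\label{e:Ppi}
P^\pi=\sum_{k\geq1}\frac{\mu(k)}k\ln\psi_kP^H
=\sum_{k,l\geq1}\frac{\mu(k)}k\,\Lambda_l\Bigl(\frac1l\sum_{a|l}\mu(l/a)\,p_{ak},\,u^k\Bigr)
\end{equation}
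holds at every permutation, and therefore identically. The second equality follows from \eqref{e:PH}. Substitute $p_l\leftarrow\sum_i(-1)^{m_i}x_i^l$ and apply Corollary~\ref{c:two}(b).
\end{proof}

For example, if $r=2$ and $m_1,m_2,d$ are odd, then
\[
F^\pi=(x_1^2+x_1x_2+x_2^2)(u+u^2)-(x_1+x_2)u^2+O(u^3),
\]
in agreement with the tables in \cite{ST1}.

\section{Supercharacters of $\MOD$ and $\MODdet$}\label{s:mod}

It remains to recognize $P^\pi$ as the cycle index sum of a graph complex, and to regrade it.

\subsection{Supercharacter for hairy graphs}

Consider connected graphs with first Betti number $g$, with $n$ labeled univalent \textit{external} vertices, and with unlabeled \textit{internal} vertices of valence at least three. Loops and multiple edges are allowed. Such a graph is oriented by directing its edges and by ordering its edges (of degree $d-1$) and internal vertices (of degree $-d$). Reordering produces the Koszul sign, and reversing an edge produces $(-1)^d$. The oriented graphs span a finite-dimensional complex $\mathcal G_d(g,n)$, whose differential expands internal vertices. It is denoted $M_g(P_d^n)$ in \cite{ST1}.

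We use the graph model of \cite[Subsection 2.1]{ST2}. For $d>2\max_im_i+1$ and $V=\widetilde H_*(\bigvee_iS^{m_i})$, it says that the complex
\[
\bigoplus_{n\geq1,\ g+n-1=t}\hom_{\Sigma_n}\bigl(V^{\otimes n},\mathcal G_d(g,n)\bigr)
\]
computes $\bigoplus_{\vec s}\Ext(Q_{\vec s},\widehat\Pi_t)$, compatibly with the grading by $\vec s$. Take all $m_i=2$, and take $d=7$ or $d=6$ according as $\eps=1$ or $\eps=-1$. By Lemma~\ref{l:trace} and Corollary~\ref{c:two}(b), both sides of
\begin{equation}\label{e:graphs}
\sum_{g\geq0,\ n\geq1}u^{g+n-1}Z_{\mathcal G_d(g,n)}=P^\pi
\end{equation}
become $F^\pi$ under $p_l\leftarrow x_1^l+\dots+x_r^l$. Since $r$ is arbitrary, \eqref{e:graphs} holds.

Graphs without hairs, now allowed to be disconnected or empty, span $\Sym\bigl(\bigoplus_{g\geq2}\mathcal G_d(g,0)\bigr)$. We define $\Phi^\eps(\hbar)$ to be $\chi_1$ of this space, where $\mathcal G_d(g,0)$ has weight $\hbar^{g-1}$. In \cite{ST1} this series is written $1+P^{odd/even}(\mp\hbar^{-1},\pm\hbar)$. Lemma~\ref{l:sym} gives
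\begin{equation}\label{e:zero}
\sum_{g}\hbar^{g-1}Z_{\mathcal G_d(g,0)}=\sum_{k\geq1}\frac{\mu(k)}k\ln\Phi^\eps(\hbar^k).
\end{equation}

\subsection{Proof of Theorem~\ref{t:mod}}

Supercharacters do not depend on differentials. Without its differential, $\Linf$ is the free cyclic operad with one generator in each cyclic arity $k\geq3$, which has degree $k-3$ and spans the sign representation. So $\MOD$ is the free modular operad on these generators \cite{GK}. Its component $((g,n))$ is spanned by the graphs described above, with the single edge playing the role of the unit. The orientation line of a graph $G$ is the tensor product of the generators at its internal vertices. In $\MODdet$ this line is further multiplied by $\Det H_1(G)$, where $\Det W$ is the top exterior power of $W$ placed in degree $-\dim W$.

We compare orientation lines, up to even shifts of degree, as representations of the symmetry group of $G$. Symmetries are allowed to permute the external vertices. In this sense each line is its own inverse. For a finite set $J$ put $[J]=\Det\Q^J$. Let $\mathsf I,\mathsf K,\mathsf E,\mathsf H$ be the sets of internal vertices, external vertices, edges and half-edges of $G$.

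The orientation line in $\mathcal G_d(g,n)$ is $[\mathsf I][\mathsf H]$ for odd $d$, and $[\mathsf E]$ for even $d$. In $\MOD$, an internal vertex $v$ with set of half-edges $\mathsf H_v$ contributes $[\{v\}][\mathsf H_v]$. The remaining half-edges are in bijection with $\mathsf K$, so the line is $[\mathsf I][\mathsf H][\mathsf K]$. Finally, the exact sequence of cellular chains
\[
0\to H_1(G)\to C_1(G)\to C_0(G)\to\Q\to0
\]
has $\Det C_1(G)=[\mathsf E][\mathsf H]$ and $\Det C_0(G)=[\mathsf I][\mathsf K]$. Hence $\Det H_1(G)=\Sigma[\mathsf E][\mathsf H][\mathsf I][\mathsf K]$, and the line in $\MODdet$ is $\Sigma[\mathsf E]$. Up to even shifts, we have obtained isomorphisms of $\Sigma_n$-modules
\[
\MOD((g,n))\cong\mathcal G_7(g,n)\otimes\Det\Q^n,\qquad
\MODdet((g,n))\cong\Sigma\,\mathcal G_6(g,n).
\]
Tensoring with $\Det\Q^n$ multiplies the supertrace of $\sigma$ by $(-1)^n\operatorname{sign}\sigma=\prod_l(-1)^{j_l(\sigma)}$, and so replaces each $p_l$ by $-p_l$. A suspension changes the overall sign. In both cases, therefore,
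\[
Z_{\mathbf M^\eps((g,n))}=\eps\,Z_{\mathcal G_d(g,n)}(p_l\leftarrow-\eps p_l).
\]
By \eqref{e:graphs}, the terms with $n\geq1$ in Theorem~\ref{t:mod} add up to $\eps P^\pi(u\leftarrow\hbar,\ p_l\leftarrow-\eps p_l/\hbar^l)$, which is evaluated by \eqref{e:Ppi}. The terms with $n=0$ add up to $\eps$ times \eqref{e:zero}.\qed

\end{document}
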